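\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem*{theoremB}{\sc Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\lL}{\mathscr{L}}
\newcommand{\iI}{\mathscr{I}}
\newcommand{\rR}{\mathscr{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\oA}{\otimes_A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The adjunction between Hopf algebroids and Lie-Rinehart algebras]{A short proof of the adjunction between Hopf algebroids and Lie-Rinehart algebras}
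\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni, El Kaoutit and Saracco proved that the differentiation functor from commutative Hopf algebroids to Lie-Rinehart algebras has a left adjoint, given by a generalized finite dual of the enveloping algebroid. They also obtained a second adjunction for Galois Hopf algebroids. We give a short proof of both statements. The generalized finite dual is the terminal coring with an invariant flat connection, and this alone makes it the universal commutative bialgebroid. It has an antipode because the corresponding affine category scheme is a retract of its groupoid of invertible arrows.
\end{abstract}

\maketitle

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

We first recall the theorem in question and the way it was originally proved. We then state it precisely, outline the new argument and fix notation.

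\subsection{Motivation and earlier work}
Over a field, a commutative Hopf algebra is differentiated by taking derivations at the counit, and a Lie algebra is integrated by taking the finite dual of its enveloping algebra. These two operations form a contravariant adjunction. Ardizzoni, El Kaoutit and Saracco \cite{AES} extended it to commutative Hopf algebroids and Lie-Rinehart algebras over a fixed commutative algebra $A$. In that setting the enveloping algebra $V$ has two finite duals. The coring $V^\bullet$ comes from an adjoint functor theorem of Porst and Street \cite{PS}. The coring $V^\circ$, studied by El Kaoutit and G\'omez-Torrecillas \cite{EG}, is spanned by matrix coefficients. Each of them gives an adjunction.

The difficulty is that $V^\bullet$ has no explicit description, and its canonical map $\xi$ to the linear dual $V^*$ is not known to be injective. Identities in $V^\bullet$ therefore cannot simply be tested on $V$. In \cite{AES} the product, unit and antipode are constructed separately, the last by computing with the translation map of $V$. The axioms are then proved by showing that their defects span a coideal killed by $\xi$ (Lemma 4.4 and Theorem 4.14 there). The first adjunction is assembled from two further correspondences (Lemmas 4.16, 6.3 and 6.4). The second is deduced from the first by comparing comodules over the two duals (Lemmas 4.5 and 4.6, Proposition 4.9, Theorem 4.12 and Proposition 6.2). We know of no later proof.

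There are earlier results for a central base ring. Porst and Street \cite{PS} showed by a monoidal argument that the generalized finite dual of a bialgebra is a bialgebra, and found an antipode on the dual of a Hopf algebra when $\xi$ is injective. Hyland, L\'opez Franco and Vasilakopoulou \cite{HLV} found an antipode for every cocommutative Hopf monoid in a locally presentable symmetric monoidal closed category. Corings live in the category of $A$-bimodules, which is not symmetric, so these results do not apply to them directly.

\subsection{Description of the results}
Let $\mathsf{LieRin}_A$ and $\mathsf{CHAlgd}_A$ be the categories of Lie-Rinehart algebras and of commutative Hopf algebroids over $A$. Let $\mathsf{GCHAlgd}_A$ be the full subcategory of Galois Hopf algebroids, and $\lL$ the differentiation functor. The integration functors are $\iI'(L)=\cV_A(L)^\bullet$ and $\iI(L)=\cV_A(L)^\circ$. All of these are defined below, as is the map $\zeta_R\colon R^\circ\to R^*$. The main theorem of \cite{AES}, whose letter we keep, is the combination of our Theorems \ref{thm:first} and \ref{thm:second}.

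\begin{theoremB}
Let $A$ be a commutative algebra.
\begin{enumerate}
\item For every Lie-Rinehart algebra $L$ over $A$, the coring $\iI'(L)$ is a commutative Hopf algebroid, and there are bijections
\[
\Hom_{\mathsf{CHAlgd}_A}\big(H,\iI'(L)\big)\;\cong\;\Hom_{\mathsf{LieRin}_A}\big(L,\lL(H)\big),
\]
natural in $L$ and in the commutative Hopf algebroid $H$.
\item Suppose that $\zeta_R$ is injective for every $A$-ring $R$, as it is when $A$ is a Dedekind domain. Then $\iI(L)$ is a Galois Hopf algebroid, and there are bijections
\[
\Hom_{\mathsf{GCHAlgd}_A}\big(H,\iI(L)\big)\;\cong\;\Hom_{\mathsf{LieRin}_A}\big(L,\lL(H)\big),
\]
natural in $L$ and in the Galois Hopf algebroid $H$.
\end{enumerate}
\end{theoremB}

Put $V=\cV_A(L)$. The proof rests on three observations.
\begin{enumerate}
\item[(a)] The coring $V^\bullet$ is terminal among corings with an invariant flat $L$-connection. These form a symmetric monoidal category, whose commutative monoids are the commutative bialgebroids $H$ equipped with a morphism $L\to\lL(H)$. A terminal object is automatically the terminal monoid. This gives the product and the first bijection together.
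\item[(b)] The invertible arrows of an affine category scheme form an affine groupoid scheme. It has the same Lie-Rinehart algebra, because infinitesimal arrows are invertible. So the universal category scheme of (a) is a retract of a groupoid, hence is a groupoid. This gives the antipode.
\item[(c)] When $\zeta_V$ is injective, a coring with an invariant connection has at most one morphism to $V^\circ$. The argument of (a) then gives the second bijection, independently of the first.
\end{enumerate}
No coideal or translation map is needed, and neither is the comultiplication of $V$. The only result quoted without proof is the existence of the bare coring $V^\bullet$, which is needed to define $\iI'$ at all. The ground ring may be any commutative ring, and the bijection in (1) holds for all commutative bialgebroids $H$.

The definitions, and the description of $\lL(H)$ by invariant derivations, are those of \cite{AES}. Step (a) is in the spirit of the monoidal arguments of \cite{PS,HLV}. The groupoid in (b) is the many-object version of the group of units of an affine monoid scheme, that is, of Takeuchi's commutative Hopf envelope \cite{Tak}, and the use of dual numbers is classical \cite[II, \S4]{DG}. Lemma \ref{lem:galois}(b),(c) is essentially in \cite{EG}; we include the short proof. To our knowledge, the retraction argument in (b) is new.

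The Appendix is not used for Theorem B. It shows that the same method gives \cite[Theorem A]{AES}, on the duals of arbitrary cocommutative Hopf algebroids.

\subsection{Notation and basic notions}
Algebras are taken over a commutative ring $\Bbbk$, which acts centrally on all bimodules. We fix a commutative algebra $A$ and put $A^e=A\otimes A$. The right and left $A$-linear duals of $M$ are $M^*$ and ${}^*M$. An \emph{$A$-ring} is an algebra $R$ with an algebra map $A\to R$. A \emph{coring} is a comonoid $(C,\Delta,\ep)$ in $A$-bimodules. We write $\Delta(c)=c_1\oA c_2$, and $p\mapsto p_0\oA p_1$ for right coactions.

The dual ${}^*C$ is an $A$-ring, with $(f*g)(c)=g(c_1f(c_2))$ and $a\mapsto a\ep$. Every right $C$-comodule is a right ${}^*C$-module by $p\cdot f=p_0f(p_1)$. Call a map $D\colon C\to C$ \emph{invariant} if it is left $A$-linear and $\Delta(Dc)=c_1\oA Dc_2$. By the coring axioms,
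\begin{equation}\label{eq:inv}
f\longmapsto D_f,\quad D_f(c)=c_1f(c_2),\qquad\text{and}\qquad D\longmapsto \ep D
\end{equation}
are inverse bijections between ${}^*C$ and the invariant maps, and $D_{f*g}=D_gD_f$.

Corings form a symmetric monoidal category under $C\odot C'=C\otimes_{A^e}C'$, where
\begin{equation}\label{eq:odot}
\Delta(c\odot c')=(c_1\odot c'_1)\oA(c_2\odot c'_2),\qquad \ep(c\odot c')=\ep(c)\ep(c').
\end{equation}
The unit object is $A^e$, with $\Delta(a\otimes b)=(a\otimes1)\oA(1\otimes b)$ and $\ep(a\otimes b)=ab$.

\section{Hopf algebroids and Lie-Rinehart algebras: Definitions}

This section describes both kinds of objects in the form in which we use them.

\subsection{Commutative bialgebroids and Hopf algebroids}
A \emph{commutative bialgebroid} is a commutative monoid in corings under $\odot$. Equivalently, it is a commutative algebra $H$ with algebra maps $s,t\colon A\to H$ and a coring structure on ${}_sH_t$ for which $\Delta$ and $\ep$ are algebra maps.

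By Yoneda's lemma, this amounts to a category $H(K)$, natural in the commutative algebra $K$. Its objects are the algebra maps $A\to K$, and its arrows are the algebra maps $H\to K$. An arrow $g$ goes from $gs$ to $gt$. The identity of $x$ is $x\ep$, and composition is
\[
(g\cdot h)(b)=g(b_1)h(b_2)\qquad\text{when } gt=hs .
\]
Morphisms of bialgebroids correspond contravariantly to natural functors that are the identity on objects.

One calls $H$ a \emph{Hopf algebroid} if every $H(K)$ is a groupoid. It is enough that the universal arrow $\id_H\in H(H)$ be invertible, and its inverse is the antipode. Functors preserve inverses, so $\mathsf{CHAlgd}_A$ is a full subcategory of commutative bialgebroids.

\subsection{Lie-Rinehart algebras and connections}
A \emph{Lie-Rinehart algebra} is a Lie algebra and $A$-module $L$ with an $A$-linear Lie map $L\to\mathrm{Der}_\Bbbk(A)$, the anchor, such that $[X,aY]=a[X,Y]+X(a)Y$. Morphisms are $A$-linear Lie maps preserving anchors. A (flat) \emph{connection} on a right $A$-module $M$ is a Lie map $\nabla\colon L\to\mathrm{End}_\Bbbk(M)$ with
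\[
\nabla_{aX}m=(\nabla_Xm)a,\qquad \nabla_X(ma)=(\nabla_Xm)a+mX(a).
\]
The anchor is a connection on $A$. Tensor products over $A$ carry the connection $\nabla_X\otimes1+1\otimes\nabla_X$, and duals carry $\nabla_X\varphi=X\circ\varphi-\varphi\circ\nabla_X$.

The \emph{right enveloping algebra} $V=\cV_A(L)$ is the $A$-ring generated by the image of a Lie map $\iota\colon L\to V$, subject to $\iota(aX)=\iota(X)a$ and $\iota(X)a-a\iota(X)=X(a)$. By these relations, a right $V$-module is the same as an $A$-module with a connection, via $\nabla_Xm=-m\,\iota(X)$.

\section{The two duals of an $A$-ring}

We now present the corings $R^\bullet$ and $R^\circ$ of an $A$-ring $R$ as objects of one category.

\subsection{The dual given by the adjoint functor theorem}

\begin{definition}
An \emph{$R$-paired coring} is a coring $C$ with a map of $A$-rings $R\to{}^*C$, written $r\mapsto\pair{-}{r}$. A morphism is a coring map that preserves the pairing. We write $\xi_C\colon C\to R^*$ for $c\mapsto\pair{c}{-}$.
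\end{definition}

By \eqref{eq:inv}, a pairing is the same as a right action of $R$ on $C$ by invariant maps, extending that of $A$. The two are related by $cr=c_1\pair{c_2}{r}$ and $\pair{c}{r}=\ep(cr)$. The morphisms are thus the $R$-linear coring maps.

Porst and Street \cite[Proposition 8 and Corollary 9]{PS} proved that the functor ${}^*(-)$, from the opposite of the category of corings to $A$-rings, has a left adjoint $(-)^\bullet$. In other words,
\begin{center}
\emph{$R^\bullet$ is a terminal object of the category of $R$-paired corings.}
\end{center}
For a map of $A$-rings $R\to R'$, the induced map $R'^\bullet\to R^\bullet$ is the unique morphism of $R$-paired corings.

\subsection{The Tannaka dual and Galois corings}\label{ssec:tannaka}
Let $\cA_R$ be the category of right $R$-modules that are finitely generated and projective over $A$. Let $\cA^C$ be the analogous category of right $C$-comodules. For either category $\cA$, let $\rR(\cA)$ be spanned by symbols $[\varphi,p]$, bilinear over $\Bbbk$ in $\varphi\in P^*$ and $p\in P$, where $P\in\cA$. The relations are $[\varphi f,p]=[\varphi,fp]$ for the morphisms $f$ of $\cA$. This is a coring, with
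\[
a[\varphi,p]b=[a\varphi,pb],\qquad \Delta[\varphi,p]=\sum_i[\varphi,e_i]\oA[e_i^*,p],\qquad \ep[\varphi,p]=\varphi(p),
\]
where $\{e_i,e_i^*\}$ is a dual basis of $P$.

The \emph{Tannaka dual} is $R^\circ=\rR(\cA_R)$, functorial in $R$ by restriction of scalars. It is $R$-paired by $[\varphi,p]r=[\varphi,pr]$. We put $\zeta_R=\xi_{R^\circ}$, so that $\zeta_R[\varphi,p](r)=\varphi(pr)$. A coring $C$, or a Hopf algebroid with underlying coring $C$, is \emph{Galois} if the coring map
\[
\can_C\colon\rR(\cA^C)\longrightarrow C,\qquad [\varphi,p]\longmapsto\varphi(p_0)p_1,
\]
is bijective.

\begin{lemma}\label{lem:galois}
Let $R$ be an $A$-ring.
\begin{enumerate}
\item[(a)] Every Galois $R$-paired coring has a morphism to $R^\circ$.
\item[(b)] If $\zeta_R$ is injective, then every $R$-paired coring has at most one morphism to $R^\circ$, and $R^\circ$ is Galois.
\item[(c)] If $A$ is a Dedekind domain or a field, then $\zeta_R$ is injective.
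\end{enumerate}
\end{lemma}

\begin{proof}
(a) For any $R$-paired coring $C$, the action $pr=p_0\pair{p_1}{r}$ defines a functor $\cA^C\to\cA_R$. This gives a coring map $F_C\colon\rR(\cA^C)\to R^\circ$, $[\varphi,p]\mapsto[\varphi,p]$. We have
\begin{equation}\label{eq:F}
\zeta_R\,F_C=\xi_C\,\can_C,
\end{equation}
since both sides send $[\varphi,p]$ to $r\mapsto\varphi(pr)$. If $C$ is Galois, $F_C\,\can_C^{-1}$ is therefore a morphism.

(b) A morphism $f\colon C\to R^\circ$ satisfies $\zeta_Rf=\xi_C$, which determines it. Now take $C=R^\circ$. Then \eqref{eq:F} gives $\can_C=F_C$, so it suffices to show that $\cA^C\to\cA_R$ is an isomorphism of categories. Each $P\in\cA_R$ has the coaction $p\mapsto\sum_ie_i\oA[e_i^*,p]$, which is natural in $P$ and induces the given action. Conversely, any coaction is recovered in this way from the action it induces, because
\[
p_0\oA p_1=\sum_ie_i\oA\can_C[e_i^*,p]=\sum_ie_i\oA F_C[e_i^*,p].
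\]

(c) By taking direct sums, we can write any element of $R^\circ$ as a single symbol $[\varphi,p]$. If $\zeta_R$ kills it, then $\varphi$ vanishes on the submodule $Q=pR$. Since $A$ is noetherian and hereditary, $Q$ belongs to $\cA_R$. Hence $[\varphi,p]=[\varphi|_Q,p]=0$.
\end{proof}

For $R=V$, tensor products and duals of connections make $V^\circ$ a commutative Hopf algebroid in the usual Tannakian way \cite{Del,EG}. This is $\iI(L)$. Its structure is
\begin{equation}\label{eq:tannaka}
[\varphi,p]\,[\psi,q]=[\varphi\oA\psi,\,p\oA q],\qquad 1=[\id_A,1],\qquad S[\varphi,p]=[\mathrm{ev}_p,\varphi],
\end{equation}
where $\mathrm{ev}_p\in P^{**}$ is evaluation at $p$. We recall why. The ring axioms hold because the constraints of $\oA$ are $V$-linear, and $\Delta$ is multiplicative because a tensor product of dual bases is a dual basis. The map $S$ is an involutive algebra map exchanging $s$ and $t$, because $(P\oA Q)^*\cong P^*\oA Q^*$ and $P^{**}\cong P$. Finally, the evaluation $e\colon P^*\oA P\to A$ is $V$-linear, so for $c=[\varphi,p]$ we get
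\[
S(c_1)c_2=[e,\varphi\oA p]=[\id_A,\varphi(p)]=t\ep(c).
\]
Applying $S$ gives $c_1S(c_2)=s\ep(c)$.

\section{Differentiation and the groupoid of invertible arrows}

Here we define $\lL$ on all commutative bialgebroids, and show that it depends only on the invertible arrows.

\subsection{The differentiation functor}
For a commutative bialgebroid $H$, let $\lL(H)$ be the $A$-module of \emph{$\ep$-derivations} killing $s$:
\[
\lL(H)=\big\{\delta\in\mathrm{Hom}_\Bbbk(H,A)\ \big|\ \delta s=0,\ \ \delta(bc)=\delta(b)\ep(c)+\ep(b)\delta(c)\big\}\subseteq{}^*H .
\]
Since $\Delta$ and $\ep$ are multiplicative, \eqref{eq:inv} identifies $\lL(H)$ with the invariant derivations of the algebra $H$. These are closed under commutators, and they satisfy $D_{a\delta}=t(a)D_\delta$ and $D_\delta\circ t=t\circ(\delta t)$. Hence $\lL(H)$ is a Lie-Rinehart algebra, with anchor $\delta\mapsto\delta t$ and bracket
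\[
[\delta,\delta'](b)=\delta\big(b_1\,t\delta'(b_2)\big)-\delta'\big(b_1\,t\delta(b_2)\big).
\]
These formulas show that a morphism $f\colon H\to H'$ induces a morphism $\lL(f)\colon\lL(H')\to\lL(H)$, $\delta\mapsto\delta f$.

\subsection{Invertible arrows}

\begin{lemma}\label{lem:core}
For every commutative bialgebroid $H$ there are a commutative Hopf algebroid $H^\times$ and a morphism $j\colon H\to H^\times$ that identifies each $H^\times(K)$ with the subcategory of invertible arrows of $H(K)$. The map $\lL(j)\colon\lL(H^\times)\to\lL(H)$ is an isomorphism.
\end{lemma}

\begin{proof}
To give an invertible arrow of $H(K)$ is to give a pair $(g,h)$ of arrows with
\[
gt=hs,\qquad ht=gs,\qquad g\cdot h=gs\ep,\qquad h\cdot g=gt\ep .
\]
Such pairs are represented by a quotient algebra $H^\times$ of $H\otimes H$. Invertible arrows form a groupoid, naturally in $K$, so Yoneda's lemma provides the Hopf algebroid structure and $j$.

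Let $A[\tau]$ be the dual numbers, with $\tau^2=0$. The map $\delta\mapsto\ep+\tau\delta$ identifies $\lL(H)$ with the arrows of $H(A[\tau])$ that start at the inclusion $A\to A[\tau]$ and reduce to an identity modulo $\tau$. The same holds for $H^\times$. So it remains to show that $g=\ep+\tau\delta$ is invertible.

Put $\partial=\delta t$ and $\bar\delta=\partial\ep-\delta$. Then $\bar\delta$ is an $\ep$-derivation with $\bar\delta s=\partial$ and $\bar\delta t=0$. Thus $h=\ep+\tau\bar\delta$ is an arrow from $gt=\id+\tau\partial$ to $gs=\id$. The coefficients of $\tau$ in $(g\cdot h)(b)$ and $(h\cdot g)(b)$ are, respectively,
\begin{align*}
\delta(b_1)\ep(b_2)+\ep(b_1)\bar\delta(b_2)&=\delta\big(b_1\,t\ep(b_2)\big)-\delta\big(s\ep(b_1)\,b_2\big)=0,\\
\bar\delta(b_1)\ep(b_2)+\ep(b_1)\delta(b_2)&=\bar\delta\big(b_1\,t\ep(b_2)\big)+\delta\big(s\ep(b_1)\,b_2\big)=\partial\ep(b).
\end{align*}
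Hence $g\cdot h=\ep$ and $h\cdot g=(\id+\tau\partial)\ep$, which are the required identities.
\end{proof}

\section{Integration as a left adjoint of differentiation}

We can now prove Theorem B. Fix a Lie-Rinehart algebra $L$, put $V=\cV_A(L)$, and call a $V$-paired coring an \emph{$L$-coring}. As $V$ is generated by $A$ and $\iota(L)$, this is a coring $C$ with a connection on $C_A$ such that every $\nabla_X$ is invariant. The morphisms are the coring maps that commute with $\nabla$.

\begin{lemma}\label{lem:monoids}
The $L$-corings form a symmetric monoidal category under $\odot$. Its commutative monoids are the pairs $(H,\lambda)$ of a commutative bialgebroid and a morphism $\lambda\colon L\to\lL(H)$, where
\[
\lambda_X=\ep\nabla_X=-\pair{-}{\iota(X)} .
\]
The monoid morphisms $(H,\lambda)\to(H',\lambda')$ are the bialgebroid morphisms $f$ with $\lL(f)\lambda'=\lambda$.
\end{lemma}

\begin{proof}
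Since the $\nabla_X$ are left $A$-linear, the tensor product connection descends from $C_A\oA C'_A$ to its quotient $C\odot C'$:
\[
\nabla_X(c\odot c')=\nabla_Xc\odot c'+c\odot\nabla_Xc' .
\]
It is invariant by \eqref{eq:odot}. On $A^e$ take $\nabla_X(a\otimes b)=a\otimes X(b)$. The associativity, unit and symmetry constraints commute with these connections.

Let $H$ be a commutative bialgebroid with an invariant connection. Its product $H\odot H\to H$ commutes with $\nabla$ exactly when every $\nabla_X$ is a derivation. In that case $\nabla_X1=0$, so the unit $A^e\to H$ commutes with $\nabla$ too. Now invariant derivations $\nabla_X$ correspond to elements $\lambda_X\in\lL(H)$. The axioms of a connection say that $\lambda$ is a Lie map, is $A$-linear, and satisfies $\lambda_Xt(a)=X(a)$. That is, $\lambda$ is a morphism of Lie-Rinehart algebras. Lastly, by \eqref{eq:inv}, a coring map $f$ commutes with $\nabla_X$ if and only if $\lambda'_Xf=\lambda_X$.
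\end{proof}

\begin{theorem}\label{thm:first}
The coring $T=V^\bullet$ has a unique structure of commutative bialgebroid for which every $\theta_X=-\pair{-}{\iota(X)}$ is an $\ep$-derivation. It is a Hopf algebroid. For every commutative bialgebroid $H$, the map
\begin{equation}\label{eq:adj}
\Hom(H,T)\longrightarrow\Hom_{\mathsf{LieRin}_A}\big(L,\lL(H)\big),\qquad f\longmapsto\lL(f)\,\theta,
\end{equation}
is a bijection, natural in $H$ and $L$.
\end{theorem}

\begin{proof}
The $L$-coring $T$ is terminal, so there are unique morphisms $T\odot T\to T$ and $A^e\to T$. Each axiom of a commutative monoid equates two morphisms with codomain $T$, and therefore holds. For the same reason, the unique morphism to $T$ from any monoid preserves product and unit. By Lemma \ref{lem:monoids}, this proves the first assertion. It also shows that for each $\lambda\colon L\to\lL(H)$ exactly one bialgebroid morphism $f$ satisfies $\lL(f)\theta=\lambda$. So \eqref{eq:adj} is bijective.

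Next let $j\colon T\to T^\times$ be as in Lemma \ref{lem:core}. Applying \eqref{eq:adj} to $H=T^\times$, we find $\kappa\colon T^\times\to T$ with $\lL(\kappa)\theta=\lL(j)^{-1}\theta$. Then
\[
\lL(\kappa j)\,\theta=\lL(j)\lL(\kappa)\,\theta=\theta ,
\]
and so $\kappa j=\id_T$, by \eqref{eq:adj} for $H=T$. Thus every arrow $g\colon T\to K$ factors through $j$, as $g=(g\kappa)j$, which means that it is invertible. Hence $T$ is a Hopf algebroid.

Naturality in $H$ is the functoriality of $\lL$. For $\alpha\colon L\to L'$, the map $\iI'(\alpha)\colon\iI'(L')\to\iI'(L)$ is by definition the unique morphism of $L$-corings. It is therefore a bialgebroid morphism with $\lL(\iI'(\alpha))\,\theta^L=\theta^{L'}\alpha$, and this is naturality in $L$.
\end{proof}

\begin{theorem}\label{thm:second}
Suppose that $\zeta_V$ is injective. Then $V^\circ$ is a Galois Hopf algebroid, and the maps $\theta^\circ_X=-\pair{-}{\iota(X)}$ define a morphism $\theta^\circ\colon L\to\lL(V^\circ)$. For every Galois Hopf algebroid $H$, the map
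\[
\Hom(H,V^\circ)\longrightarrow\Hom_{\mathsf{LieRin}_A}\big(L,\lL(H)\big),\qquad f\longmapsto\lL(f)\,\theta^\circ,
\]
is a bijection, natural in $H$ and $L$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:galois}(b), $V^\circ$ is Galois. Its connection $\nabla_X[\varphi,p]=[\varphi,\nabla_Xp]$ acts by derivations of the product \eqref{eq:tannaka}. So $(V^\circ,\theta^\circ)$ is a commutative monoid in $L$-corings.

Given $\lambda\colon L\to\lL(H)$, Lemma \ref{lem:galois}(a),(b) provides exactly one morphism of $L$-corings $f\colon(H,\lambda)\to V^\circ$. It preserves product and unit, because $H\odot H$ and $A^e$ each have at most one morphism to $V^\circ$. By Lemma \ref{lem:monoids}, $f$ is the unique bialgebroid morphism with $\lL(f)\theta^\circ=\lambda$. Naturality follows as before, since $\iI(\alpha)$ is induced by restriction of connections along $\alpha$ and so is a morphism of $L$-corings.
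\end{proof}

Together with Lemma \ref{lem:galois}(c), these two theorems prove Theorem B.

\begin{remark}
These are the functors and bijections of \cite{AES}. The product on $V^\bullet$ used there satisfies $\pair{bc}{u}=\pair{b}{u_1}\pair{c}{u_2}$. For the primitive element $u=\iota(X)$, this says that $\theta_X$ is an $\ep$-derivation. By the uniqueness in Theorem \ref{thm:first}, it is the product found above, and antipodes are unique. In both papers the bijections send $f$ to $X\mapsto-\pair{f(-)}{\iota(X)}$.
\end{remark}

\appendix

\section{The duals of a cocommutative Hopf algebroid}

In this appendix we replace $V$ by an arbitrary \emph{right cocommutative Hopf algebroid} $U$ over $A$. Thus $U$ is an $A$-ring, and $U_A$ is a cocommutative $A$-coalgebra in which $1$ is grouplike and
\[
au_1\oA u_2=u_1\oA au_2,\qquad \Delta(uv)=u_1v_1\oA u_2v_2,\qquad \ep(uv)=\ep(\ep(u)v).
\]
Moreover, with $W=U_A\oA{}_AU$, the map $\beta\colon W\to U_A\oA U_A$, $u\oA v\mapsto uv_1\oA v_2$, is bijective. The dual $U^*$ is a commutative algebra under convolution. Call a commutative bialgebroid $H$ \emph{$U$-measured} if it is a $U$-paired coring and $\xi_H\colon H\to U^*$ is an algebra map.

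\begin{theorem}\label{thm:general}
The paired coring $U^\bullet$ is a $U$-measured bialgebroid in exactly one way. It is terminal among these, and it is a Hopf algebroid. Consequently $(-)^\bullet$ is a contravariant functor from cocommutative to commutative Hopf algebroids.
\end{theorem}

\begin{proof}
As in Lemma \ref{lem:monoids}, the $U$-paired corings form a symmetric monoidal category, now with $(c\odot c')u=cu_1\odot c'u_2$ and $(a\otimes b)u=a\otimes\ep(bu)$. Its commutative monoids are the $U$-measured bialgebroids. So $T=U^\bullet$ is the terminal one, and functoriality follows. To repeat the retraction argument, we must make $T^\times$ a $U$-measured bialgebroid in such a way that $j$ preserves pairings.

The right $A$-module $W$ is a cocommutative coalgebra, with coproduct $(u_1\oA v_1)\oA(u_2\oA v_2)$ and counit $\ep(uv)$. The maps $\mu(u\oA v)=uv$ and $\pi(u\oA v)=\ep(u)v$ are coalgebra maps $W\to U$. By cocommutativity, $\beta=(\mu\oA\pi)\Delta$ is a coalgebra map as well. Hence so is $\gamma=\beta^{-1}(1\oA-)\colon U\to W$, and we have $\mu\gamma(u)=\ep(u)1$ and $\pi\gamma=\id$. Besides $\mu^*$ and $\pi^*$, there is a third algebra map $\rho\colon U^*\to W^*$, given by $\rho(f)(u\oA v)=\ep(f(u)v)$. It is multiplicative because $\ep(abv)=\ep(av_1)\ep(bv_2)$.

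For a commutative bialgebroid $H$, an arrow $\xi\in H(U^*)$ defines a pairing $\pair{h}{u}=\xi(h)(u)$ if and only if
\begin{equation}\label{eq:cocycle}
\xi s(a)=a\ep,\qquad \xi t(a)=\ep(a\,-),\qquad \mathrm{ev}_1\,\xi=\ep,\qquad \mu^*\xi=(\pi^*\xi)\cdot(\rho\xi).
\end{equation}
Indeed, the first two conditions say that $u\mapsto\pair{-}{u}$ is a bimodule map $U\to{}^*H$, and the third says that it is unital. The last says that it is multiplicative, since its right-hand side takes at $h$ and $u\oA v$ the value
\[
\pair{h_1}{\ep(u_1)v_1}\;\ep\big(\pair{h_2}{u_2}v_2\big)=\big\langle h_1,\pair{h_2}{u}v\big\rangle .
\]

Take $\xi=\xi_T$ and put $\sigma=\gamma^*\rho$, an algebra endomorphism of $U^*$. Applying $\gamma^*$ to the last equation of \eqref{eq:cocycle} shows that $\xi\cdot(\sigma\xi)$ is an identity arrow. Applying $\sigma$ shows that $(\sigma\xi)\cdot(\sigma^2\xi)$ is one too. So $\sigma\xi$ has a left and a right inverse. It is therefore invertible, with inverse $\xi$, and $\xi$ lies in $T^\times(U^*)$.

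The conditions \eqref{eq:cocycle} are equalities of objects and of arrows, so they remain true in the subcategories $T^\times(K)\subseteq T(K)$. Thus $T^\times$ is $U$-measured and $j$ preserves pairings. Terminality gives $\kappa\colon T^\times\to T$ with $\kappa j=\id_T$, and so $T$ is a Hopf algebroid.
\end{proof}

The category $\cA_U$ is rigid and symmetric monoidal, and the formulas \eqref{eq:tannaka} make $U^\circ$ a commutative Hopf algebroid \cite[Theorem 4.2.2]{EG}. It is functorial in $U$ by restriction of scalars, and it is $U$-measured by the first of those formulas. The rest of \cite[Theorem A]{AES} now follows.

\begin{corollary}
There is a unique morphism of Hopf algebroids $\hat\zeta\colon U^\circ\to U^\bullet$ with $\xi_{U^\bullet}\hat\zeta=\zeta_U$. It is an isomorphism if $A=\Bbbk$ is a field, or if $U_A$ is finitely generated and projective.
\end{corollary}

\begin{proof}
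The first claim is the terminality in Theorem \ref{thm:general}. For the second, it suffices to show that $U^\circ$ is a terminal $U$-paired coring. Over a field every coalgebra is Galois, by the classical reconstruction theorem \cite{JS}, so Lemma \ref{lem:galois} applies.

Suppose that $U_A$ has a finite dual basis $\{e_i,e_i^*\}$. The $U$-linear maps $U\to P$, $u\mapsto pu$, give $[\varphi,p]=[\zeta_U[\varphi,p],1]$. Hence $\zeta_U$ is bijective, with inverse $\psi\mapsto[\psi,1]$. For a $U$-paired coring $C$, the map $f=\zeta_U^{-1}\xi_C$ is $(A,U)$-bilinear and preserves counits. Moreover,
\[
\Delta f(c)=\sum_i f(ce_i)\oA[e_i^*,1]=\sum_i f(c_1)\oA\pair{c_2}{e_i}[e_i^*,1]=f(c_1)\oA f(c_2).
\]
So $f$ is a morphism $C\to U^\circ$, and it is the only one by Lemma \ref{lem:galois}(b).
\end{proof}

\end{document}
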